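\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage,hyperref}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\PI}{PI}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\begin{document}

\title{A uniform gap between the dynamical degrees of Hurwitz correspondences}
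\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A post-critically finite branched covering $\phi$ of the sphere determines a Hurwitz correspondence on the moduli space $\M_{0,\bP}$, whose dynamical degrees $\Theta_0,\Theta_1,\ldots$ are non-increasing by a theorem of Ramadas. We show that they decrease at a definite rate: unless the orbifold of $\phi$ has signature $(2,2,2,2)$, every ratio $\Theta_k/\Theta_{k+1}$ is at least an absolute constant $c>1$. For the first ratio we find the best possible constant, which is $\sqrt5-1$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:Intro}

Let $\phi:S^2\to S^2$ be an orientation-preserving branched covering of degree $d\ge2$. Assume that the forward orbits of its critical values form a finite set $\bP$, with $\abs{\bP}\ge4$. Two dynamical systems are attached to $\phi$:
\begin{enumerate}[label=(\Roman*)]
\item Thurston's pullback map \cite{DH} on the Teichm\"uller space of $(S^2,\bP)$;
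\item the \emph{Hurwitz correspondence} $\H_\phi$, a multi-valued algebraic self-map of $\M_{0,\bP}$ to which the pullback map descends (Koch \cite{Koch}).
\end{enumerate}
When $\H_\phi$ is dominant, it has \emph{dynamical degrees} $\Theta_0,\ldots,\Theta_{\abs\bP-3}$. The number $\Theta_k$ is the exponential rate at which degrees of codimension-$k$ subvarieties grow under repeated pullback.

Ramadas \cite{RamDyn} proved that
\begin{equation}\label{eq:Ramadas}
\Theta_k\ge\PI(\phi)\cdot\Theta_{k+1},
\end{equation}
where the \emph{polynomiality index} $\PI(\phi)$ is the largest geometric mean of the local degrees of $\phi$ along a periodic cycle. This index equals $1$ if no critical point is periodic. In a fixed degree, it also tends to $1$ as the periods of the critical points grow. The papers \cite{KR,RamComp,RamStab,RamKappa} identify the $\Theta_k$ as eigenvalues on various homology groups, but we know of no published bound on their ratios that improves on \eqref{eq:Ramadas}.

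If the orbifold of $\phi$ has signature $(2,2,2,2)$, then the pullback map is an automorphism of the hyperbolic plane \cite[Section 9]{DH}, and $\Theta_0=\Theta_1$. We show that in all other cases the ratios are bounded away from $1$, independently of the degree, the size of $\bP$, and the critical orbits.

\medskip
\noindent\textsc{Theorem \ref{thm:Main}.} \textit{There is an absolute constant $c>1$ such that the following hold whenever $\H_\phi$ is dominant.}
\begin{enumerate}
\item \textit{If the orbifold of $\phi$ does not have signature $(2,2,2,2)$, then $\Theta_0\ge(\sqrt5-1)\,\Theta_1$. Equality holds for a quadratic $\phi$ with five post-critical points.}
\item \textit{For $k=1,\ldots,\abs\bP-4$, we have $\Theta_k\ge c\,\Theta_{k+1}$.}
\end{enumerate}
\medskip

We may take $c\le\sqrt5-1$. Together with \eqref{eq:Ramadas}, the theorem gives:

\begin{cor}
Outside signature $(2,2,2,2)$, we have $\Theta_k\ge\max\{c,\PI(\phi)\}\cdot\Theta_{k+1}$ for every $k$.
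\end{cor}

The constant $\sqrt5-1$ is also valid for the last ratio, and it is valid for every ratio if all iterates of $\H_\phi$ are connected (Proposition \ref{prop:Enumerative}). We have not been able to decide whether it is valid for the intermediate ratios in general. Our proof of (2) contains a compactness argument, and we do not compute $c$.

\subsection{Implications when \texorpdfstring{$\H_\phi^{-1}$}{the inverse} is single-valued}
Suppose that $\phi$ has a fully ramified periodic point, and that either all critical points are periodic or there are just two. Koch \cite{Koch} showed that $\H_\phi^{-1}$ is then a meromorphic map. Its dynamical degrees are those of $\H_\phi$ in reverse order. Guedj's theorem \cite{Guedj} therefore bounds the Lyapunov exponents of its equilibrium measure from below by $\frac12\log(\Theta_0/\Theta_1)$. The resulting bound in \cite{RamDyn} is $\frac12\log\PI(\phi)$, which can be arbitrarily small.

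\begin{cor}
For every such $\phi$, all Lyapunov exponents of the equilibrium measure of $\H_\phi^{-1}$ are at least $\frac12\log(\sqrt5-1)$.
\end{cor}

\subsection{Implications for enumerative geometry}
The space $\H_\phi$ parametrizes covers of marked spheres, and has a target map $\pi_1$ and a source map $\pi_2$ to $\M_{0,\bP}$. Ramadas deduced from \eqref{eq:Ramadas} that $\deg\pi_1\ge r^{\abs\bP-3}\deg\pi_2$, where $r$ is the largest local degree at a marked point. Outside signature $(2,2,2,2)$, Proposition \ref{prop:Enumerative} gives
\[
\deg\pi_1\ge(\sqrt5-1)^{\abs\bP-3}\deg\pi_2,
\]
so the two degrees differ exponentially even if no marked point is critical.

\subsection{Organization}
Section \ref{sec:Background} collects the facts we quote. Section \ref{sec:Heights} introduces heights of marked points and computes how they transform under a cover. Section \ref{sec:Proof} proves the main theorem. For (1), we test a nef eigenvector against two families of curves. For (2), we show that on any surface a bounded number of iterates reduces a certain volume by a definite factor. Section \ref{sec:Enumerative} gives the enumerative application.

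Two ideas are taken from \cite{RamDyn}: the use of Ionel's comparison of $\psi$-classes, and the use of log-concavity separately on each component of each iterate.

\subsection{Conventions}
We work over $\C$, with real numerical classes. For divisor classes, $L\le L'$ means that $L'-L$ is the class of an effective real divisor. On a surface, if $L\le L'$ and both are nef, then $L^2\le L'^2$. On a curve, we identify a divisor class with its degree.

\section{Background}\label{sec:Background}

\subsection{The moduli spaces \texorpdfstring{$\Mbar_{0,\bW}$}{of stable curves}}
Let $\bW$ be a finite set. The boundary divisors $\delta_I=\delta_{\bW\setminus I}$ of $\Mbar_{0,\bW}$ are indexed by splittings of $\bW$ into two parts of size at least two, and they span the space of divisor classes \cite{Keel}. The cotangent class at $a\in\bW$ is written $\psi_a$ or $\psi_a^\bW$; it is nef and effective. We omit pullbacks along forgetful maps from the notation. For $a\ne b$, the following relations are standard \cite{AC,Keel}:
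\begin{equation}\label{eq:Psi}
\psi_a+\psi_b=\sum_{a\in I,\ b\notin I}\delta_I,\qquad \psi_a\cdot\delta_{\{a,b\}}=0.
\end{equation}
For $\bU\subseteq\bW$ we also have
\begin{equation}\label{eq:Forget}
\psi_a^\bW-\psi_a^\bU=\sum_{I\cap\bU=\{a\}}\delta_I,\qquad \delta^\bU_J=\sum_{I\cap\bU=J}\delta_I.
\end{equation}

The class $\psi_a$ defines Kapranov's birational morphism $\Mbar_{0,\bW}\to\C\P^{\abs\bW-3}$ \cite{Kapranov}. If $\abs\bW\ge5$, this is an iterated blowup that begins with $\abs\bW-1$ points in linear general position, and the total transform of these points is $\sum_{b\ne a}\delta_{\{a,b\}}$. The points are cut out scheme-theoretically by quadrics, so
\begin{equation}\label{eq:Quadrics}
2\psi_a-\sum_{b\ne a}\delta_{\{a,b\}}\quad\text{is nef.}
\end{equation}

\subsection{Hurwitz correspondences}
We follow \cite{RamDyn}. Fix finite sets $\bP\subseteq\bP'$. A Hurwitz space parametrizes degree $d$ covers $f:(\C\P^1,\bP')\to(\C\P^1,\bP)$ that are unbranched outside $\bP$, with prescribed branching and with prescribed images and local degrees at the marked points. Recording the target gives a finite covering map $\pi_1$ to $\M_{0,\bP}$. Recording the source, marked by $\bP$, gives a map $\pi_2$ to $\M_{0,\bP}$.

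\begin{Def}
A \emph{Hurwitz self-correspondence} is a non-empty union $\Gamma$ of components of a Hurwitz space, together with $\pi_1$ and $\pi_2$. It is \emph{dominant} if $\pi_2$ is dominant on each component.
\end{Def}

The correspondence $\H_\phi$ is the component containing the covers topologically equivalent to $\phi$. From now on $\Gamma$ is dominant, $d\ge2$, and $N:=\abs\bP-3\ge1$.

Let $F:\bP\to\bP$ be the map induced by $f$. Write $e_a$ for the local degree at $a$, and $r_q=\sum_{f(a)=q}(e_a-1)$. Let $\bV\subseteq\bP$ be the set of critical values, and put
\[
\bV_j=\bV\cup F(\bV)\cup\cdots\cup F^{j-1}(\bV),\qquad \bP_0=\textstyle\bigcup_j\bV_j.
\]
A target point outside $\bV\cup F(\bP)$ could be moved without changing $\pi_2$. So dominance forces $\bP=\bV\cup F(\bP)$, and hence $F$ permutes $\bP\setminus\bP_0$.

\begin{Def}
We say $\Gamma$ has \emph{type $(2,2,2,2)$} if $\abs{\bP_0}=4$, every critical point is simple, and no point of $\bP_0$ is critical. For $\H_\phi$, this says that the orbifold of $\phi$ has signature $(2,2,2,2)$.
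\end{Def}

\subsection{Dynamical degrees}
The iterate $\Gamma^\ell$ is the fiber product of $\ell$ copies of $\Gamma$. It parametrizes chains of $\ell$ covers, and we again write $\pi_1,\pi_2$ for its target and source maps. Fix a very ample class $L$ on $\Mbar_{0,\bP}$. For a component $J$ of $\Gamma^\ell$, set
\[
\alpha_{J,k}=(\pi_2^*L)^k\cdot(\pi_1^*L)^{N-k},
\]
computed on a projective compactification of $J$ to which both maps extend. These numbers are positive, and are log-concave in $k$ \cite[Example 1.6.4]{Laz}. The dynamical degrees are
\[
\Theta_k=\lim_{\ell\to\infty}\Big(\sum_J\alpha_{J,k}\Big)^{1/\ell};
\]
the limit exists and does not depend on $L$ \cite{DS,Truong}. In particular $\Theta_0=\deg\pi_1$.

\begin{thm}[Koch, Ramadas and Speyer, see \cite{RamComp}]\label{thm:Stable}
The number $\Theta_k$ is the spectral radius of $(\pi_1)_*\pi_2^*$ on $H^{2k}(\Mbar_{0,\bP})$.
\end{thm}

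\subsection{Fully marked covers and admissible covers}\label{sec:Admissible}
A cover $(\C\P^1,\bW')\to(\C\P^1,\bW)$ is \emph{fully marked} if $\bW$ contains its critical values and $\bW'$ is the entire preimage of $\bW$. Marking all preimages of $\bP$ multiplies every $\Theta_k$ by the same constant \cite{RamDyn}. In proving the main theorem we may therefore assume that $\Gamma$ is fully marked.

A fully marked Hurwitz space is compactified by admissible covers \cite{HM}. Both maps extend to the spaces of stable curves, and the target map is finite and flat. An admissible cover is a finite map of stable curves under which the nodes of the source are the preimages of the nodes of the target. At a node of local degree $m$, the smoothing parameter of the target is the $m$th power of that of the source. On this compactification we have Ionel's relation \cite[Lemma 1.17]{Ionel}:
\begin{equation}\label{eq:Ionel}
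\psi_{f(a)}=e_a\psi_a.
\end{equation}

\section{Heights of marked points}\label{sec:Heights}

The objects in this section are versions of known ones. The maps of trees are tropical admissible covers \cite{CMR}. The function $\hat h$ is a geometric form of the height attached to an adelic measure \cite{FRL}. The first formula of Lemma \ref{lem:Pullback} is related to Pandharipande's formula for the tangency divisor \cite{Pand}. The classes $G_w$ are the GIT polarizations \cite{AS}. We prove everything we need.

Let $Y$ be smooth and projective, with a morphism to $\Mbar_{0,\bW}$ that sends its generic points to $\M_{0,\bW}$. For a prime divisor $Z\subset Y$, let $\mathcal T_Z$ be the dual tree of the stable curve over the generic point of $Z$. Give the edge corresponding to $\delta_I$ the length $\operatorname{ord}_Z\delta_I$. All but finitely many of these trees are points. For a function $\varphi$ on their edges, define a divisor on $Y$ by
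\[
\int\varphi=\sum_Z\Big(\sum_{e\subset\mathcal T_Z}\varphi(e)\operatorname{length}(e)\Big)Z.
\]
Distances in the trees are assembled into divisors in the same way.

A \emph{base measure} $\xi$ is a choice of probability measure on the vertices of each $\mathcal T_Z$. Distances to $\xi$ are averages with respect to these measures. We write $\xi_a$ for the point mass at the vertex carrying $a\in\bW$, and $[a,b]$ for the path from $\xi_a$ to $\xi_b$. By \eqref{eq:Psi}, this path has length $\psi_a+\psi_b$.

\begin{Def}
The \emph{height} of $a$ with respect to $\xi$ is $h_\xi(a)=\frac12(\dist(\xi_a,\xi)-\psi_a)$. For a vector $w=(w_a)$ we put $h_\xi(w)=\sum w_ah_\xi(a)$.
\end{Def}

For $a\ne b$ we get
\begin{equation}\label{eq:Heights}
h_\xi(a)+h_\xi(b)=\dist([a,b],\xi),\qquad h_{\xi_a}(a)=-\tfrac12\psi_a,\qquad h_{\xi_a}(b)=\tfrac12\psi_a.
\end{equation}
Choose one side of each edge. Let $I\subset\bW$ be the set of marked points on that side, let $x$ be its $\xi$-mass, and set
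\[
\eta_a=\mathbf 1_{a\in I}-x,\qquad B_\xi=\int x(1-x),\qquad \hat h_\xi(a)=h_\xi(a)-\tfrac12B_\xi.
\]
The quantity $\eta_a\eta_b+x(1-x)$ is zero if the edge separates $a$ from $b$, and is otherwise the mass of the side containing neither. Hence, for all $a,b\in\bW$,
\begin{equation}\label{eq:Gram}
\int\eta_a\eta_b=\hat h_\xi(a)+\hat h_\xi(b)+\mathbf 1_{a=b}\,\psi_a.
\end{equation}

Now let $f$ be a family of fully marked covers of degree $d$ over a dense open subset of $Y$, whose source and target both define morphisms from $Y$ to the spaces of stable curves. By Section \ref{sec:Admissible}, $f$ maps each source tree onto the corresponding target tree. Vertices and edges of the source have degrees, and an edge of degree $m$ is $m$ times shorter than its image. Given a base measure $\xi$ on the target, let $f^*\xi$ give the vertex $v$ the mass $\deg(v)\,\xi(f(v))$.

\begin{lem}\label{lem:Pullback}
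Let $\rho=f^*\xi/d$ and $f(a)=b$. Then
\[
h_\rho(a)=\frac1d\,h_\xi(b)+\frac1{2d}\sum_qr_q\,h_\xi(q),\qquad \hat h_\rho(a)=\frac1d\,\hat h_\xi(b).
\]
\end{lem}
\begin{proof}
The first formula is linear in $\xi$, so it suffices to treat point masses. We compare $2d\,h_\rho(a)$ with $2h_\xi(b)+\sum r_qh_\xi(q)$.

Suppose $\xi=\xi_b$. Then $f^*\xi=\sum_{f(a')=b}e_{a'}\xi_{a'}$, a sum of $d-r_b$ terms. By \eqref{eq:Heights} and \eqref{eq:Ionel}, the first quantity is $(d-r_b-2)\psi_b$. Since $\sum r_q=2d-2$, so is the second.

Now move $\xi$ away from $b$ across an edge of length $t$. Label the side containing $b$ by $-$ and the other side by $+$. Let $n^\pm$ be the number of components of the preimage of each side, and $r^\pm$ the sum of the $r_q$ on that side. If $n$ edges lie over the given one, then $2n^\pm-n=d-r^\pm$ by Riemann--Hurwitz. Across an edge of degree $m$, mass $m$ moves a distance $t/m$. It moves away from $a$ along $n^+$ edges, and towards $a$ along $n^--1$ edges. So the first quantity changes by $t(n^+-n^-+1)=t(1+\frac12(r^--r^+))$, as does the second. This proves the first formula.

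In particular $\hat h_\rho$ is constant on $f^{-1}(b)$. When $\xi$ is a point mass, $f^*\xi_b-f^*\xi$ is the boundary of the preimage of the path from $\xi$ to $\xi_b$, with edges weighted by their degrees. Hence on an edge of degree $m$ we have $\sum_{f(a')=b}e_{a'}\eta_{a'}=\pm m\eta_b$, and by linearity this holds for all $\xi$. It follows that $\int(\sum e_{a'}\eta_{a'})^2=d\int\eta_b^2$. By \eqref{eq:Gram} and \eqref{eq:Ionel}, this reads $d\psi_b+2d^2\hat h_\rho(a)=d\psi_b+2d\,\hat h_\xi(b)$.
\end{proof}

\begin{Def}
A \emph{weight} is a probability vector $w$ on $\bW$ with all entries at most $\frac12$. Each tree has a \emph{median}: a vertex such that, for every edge, the side $I$ away from the vertex has $w(I)\le\frac12$. We set $G_w=h_\xi(w)$, where $\xi$ consists of medians.
\end{Def}

Whenever a weight is fixed, $I$ denotes the side away from the median, and $\tau=1-2w(I)\ge0$. Moving across an edge away from the median increases the $w$-average distance at rate $\tau$. So for every base measure $\xi$,
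\begin{equation}\label{eq:Gain}
2h_\xi(w)=2G_w+\int\tau x.
\end{equation}
Thus $G_w\le h_\xi(w)$, and consequently $G_w$ is concave in $w$ with respect to $\le$. It is the pullback of the class $\frac12\big(\sum w(I)\delta_I-\sum w_a\psi_a\big)$ on $\Mbar_{0,\bW}$, where $I$ is the lighter part of each splitting. This class is continuous in $w$.

\begin{lem}\label{lem:GIT}
On $\Mbar_{0,\bW}$:
\begin{enumerate}[label=(\alph*)]
\item $G_w$ is nef and effective, and is compatible with forgetting points of weight zero.
\item If $w(J)=\frac12$, then $G_w$ is trivial on $\delta_J$. If some $w_a=\frac12$, then $G_w=0$.
\item If $w$ is uniform on $\bW$, then $G_w$ is a positive combination of all the boundary divisors. If $w$ is uniform on a four-element set $Q$, then $4G_w$ is the pullback $H_Q$ of a point of $\Mbar_{0,Q}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\varpi$ be a probability measure on $\bW\times\bW$ that vanishes on the diagonal and has both marginals equal to $w$. By \eqref{eq:Heights},
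\[
2G_w=\sum\varpi(I\times I)\,\delta_I.
\]
Given a partition of $\bW$ into blocks of weight at most $\frac12$, there is such a $\varpi$ that only pairs points in different blocks: lay out the weights on a circle, block by block, and pair antipodal points. Then $\delta_I$ has coefficient zero whenever $I$ lies in a block.

Given a stable curve, take as blocks the branches and marked points at a median of its dual tree. This yields an effective representative of $G_w$ avoiding the corresponding point of $\Mbar_{0,\bW}$, so $G_w$ is nef. Compatibility follows from \eqref{eq:Forget}. For (b), take as blocks $J$ (or $\{a\}$) and its complement. For (c), take $\varpi$ uniform on pairs of distinct points of the support.
\end{proof}

\section{Main Theorem}\label{sec:Proof}

\begin{thm}\label{thm:Main}
There is an absolute constant $c>1$ such that the following hold for every dominant Hurwitz self-correspondence $\Gamma$ with $d\ge2$ and $\abs\bP\ge4$.
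\begin{enumerate}
\item If $\Gamma$ does not have type $(2,2,2,2)$, then $\Theta_0\ge(\sqrt5-1)\,\Theta_1$. Equality holds for some $\H_\phi$ with $d=2$ and $\abs\bP=5$.
\item For $k=1,\ldots,\abs\bP-4$, we have $\Theta_k\ge c\,\Theta_{k+1}$.
\end{enumerate}
\end{thm}

\subsection{The first ratio}\label{sec:First}

We identify a curve class on $\Mbar_{0,\bP}$ with its vector of intersection numbers with the boundary divisors. Let $[I]$ be the basis vector corresponding to $\delta_I$, and put $[I]=0$ if $I$ or its complement has fewer than two elements. Set
\[
\ff_p=\sum_{q\ne p}[\{p,q\}],\qquad \fl_p=\frac12\sum_q\ff_q-\ff_p,\qquad \fc_I=\sum_{\{p,q\}\subseteq I}[\{p,q\}]-[I].
\]
Here $\ff_p$ is the curve along which only $p$ moves, and $\fl_p$ is a general line in the Kapranov model given by $\psi_p$. Thus $\psi_p\cdot\fl_p=1$, and $\psi_p\cdot\ff_q=1$ for $q\ne p$.

The class $\fc_I$ is zero if $\abs I\le2$, and is effective in general. Indeed, $\fc_\bP=\frac12\sum\ff_q$ and $\fc_{\bP\setminus p}=\fl_p$. In the remaining cases, $\fc_I$ is the curve $\fl_*$ in the factor $\Mbar_{0,I\cup\{*\}}$ of $\delta_I$, on which the normal bundle of $\delta_I$ has degree $-1$.

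\begin{lem}\label{lem:Degenerate}
Let $D$ be a nef class on $\Mbar_{0,\bP}$, and put $w_p=D\cdot\ff_p$. Let $Y$ be a curve as in Section \ref{sec:Heights}, with $\bW\supseteq\bP$. Then $D\cdot Y\le h_\xi(w)$ for every base measure $\xi$. Equality holds if $\xi$ consists of point masses and no edge separates more than two points of $\bP$ from $\xi$.
\end{lem}
\begin{proof}
We may assume that $\xi$ consists of point masses. Let $I$ denote the side of an edge away from $\xi$. The class of $Y$ in $\Mbar_{0,\bP}$ is $\int[I\cap\bP]$. By \eqref{eq:Heights},
\[
\sum_ph_\xi(p)\,\ff_p=\sum_{\{p,q\}}\dist([p,q],\xi)\,[\{p,q\}]=\int[I\cap\bP]+\int\fc_{I\cap\bP}.
\]
Now intersect with $D$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:Main}(1)]
Put
\[
\gamma=\frac{\sqrt5-1}2=0.6180\ldots,\qquad\theta=\frac{\Theta_1}{\Theta_0},\qquad\mu=\frac1{2\theta},
\]
so that $\gamma+\gamma^2=1$. We assume $\mu<\gamma$ and prove that $\Gamma$ has type $(2,2,2,2)$.

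The operator $T=\Theta_0^{-1}(\pi_1)_*\pi_2^*$ preserves the nef cone, because $\pi_1$ is finite and flat. By Theorem \ref{thm:Stable} and the Perron--Frobenius theorem for cones, there is a nef class $D\ne0$ with $TD=\theta D$. The numbers $w_p=D\cdot\ff_p\ge0$ are not all zero, by Lemma \ref{lem:Degenerate} applied to a complete intersection curve. Scale $D$ so that $\sum w_p=1$. Put $w_a=0$ at the source points outside $\bP$, and $u_a=1-2w_a$. Note that $D\cdot\fl_q=u_q/2$ and $h_{\xi_a}(w)=u_a\psi_a/2$.

Lemma \ref{lem:Degenerate}, with $Y=\ff_q$ and $\xi=\xi_p$, gives $w_q\le u_p/2$. That is,
\begin{equation}\label{eq:Pair}
u_p+u_q\ge1\qquad(p\ne q).
\end{equation}
It follows that $w$ is a weight, that every $u_p$ is positive, and that the support of $w$ has at least four points. If it has exactly four, each has weight $\frac14$.

Given a general curve $C$ of class $\ff_q$ or $\fl_q$, let $Y$ be the normalization of its preimage in the compactification of $\Gamma$. We divide all degrees on $Y$ by $\Theta_0$. Then $\pi_2^*D$ has degree $\theta D\cdot C$ on $Y$, and we bound this degree by applying Lemma \ref{lem:Degenerate} to the source trees.

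First take $C=\ff_q$. In each non-trivial target tree, let $\xi$ be the vertex not carrying $q$. By \eqref{eq:Heights}, $q$ has height $1$ and all other points have height $0$. With $\rho=f^*\xi/d$, Lemma \ref{lem:Pullback} gives
\begin{equation}\label{eq:Fiber}
\theta w_q\le h_\rho(w)=\frac1d\,w(F^{-1}q)+\frac{r_q}{2d}.
\end{equation}
In particular,
\begin{equation}\label{eq:Free}
w_z\le\frac{2\mu}d\,w(F^{-1}z)\qquad(z\notin\bV).
\end{equation}
Summing over $\bP\setminus\bP_0$ shows that $w$ is supported on $\bP_0$.

Next take $C=\fl_q$. By \eqref{eq:Ionel}, $\psi_a=1/e_a$ for every $a$ over $q$. The base measure $\xi_a$ gives
\begin{equation}\label{eq:One}
u_q\le2\mu\,\frac{u_a}{e_a}<2\gamma\,\frac{u_a}{e_a}.
\end{equation}
Let $\epsilon=\min_{I\subseteq\bP}\abs{1-2w(I)}$. If $a\ne a'$ lie over $q$, then \eqref{eq:Gain} gives $u_a\psi_a+u_{a'}\psi_{a'}\ge4G_w+\epsilon(\psi_a+\psi_{a'})$. Using the medians as base measure, we obtain
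\begin{equation}\label{eq:Two}
u_q<\gamma\Big(\frac{u_a-\epsilon}{e_a}+\frac{u_{a'}-\epsilon}{e_{a'}}\Big).
\end{equation}

Call $p\in\bP$ \emph{heavy} if $u_p<\gamma$. The following facts come from \eqref{eq:Pair} and \eqref{eq:One}.
\begin{enumerate}[label=(\roman*)]
\item Every critical value is heavy. There are at least two, so $u_p>1-\gamma=\gamma^2$ for all $p$.
\item If $p$ is heavy, then $u_{F(p)}<2\gamma^2/e_p$. So by (i), $p$ is not critical.
\item All local degrees are at most $3$, since $\gamma/2<\gamma^2$. If a point of local degree $3$ lies over $v$, then $u_v<2\gamma/3$. There is at most one such $v$.
\item If $w_{F(p)}\le w_p/2$, then $(1+u_p)/2<2\gamma u_p$. Hence $u_p>1/(4\gamma-1)>2/3$, and $p$ is not heavy.
\item The sum of $u$ over any $j$ points is at least $j-2$. Since $4\gamma+2\cdot2\gamma^2=4$, the set $\bU=\{p:u_p<2\gamma^2\}$ has at most five elements if $\abs\bV\ge4$. It contains the heavy points and their images.
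\end{enumerate}

\smallskip
\noindent\textbf{Case 1: $\abs\bV\ge4$, and there are five heavy points.}
These points form $\bU$, and $F(\bU)\subseteq\bU$. Each has $u>3-4\gamma$, by (v). Any subset of $\bP$, or else its complement, contains three of them, so $\epsilon\ge2-3\gamma$.

Since $3-4\gamma>2\gamma/3$, all critical points are simple. If two of them lay over $v$, then \eqref{eq:Two} would give $u_v<\gamma(3\gamma-1)=3-4\gamma$. Hence $\abs\bV=2d-2$, which forces $d=3$ and $\abs\bV=4$.

At most three points lie over the point of $\bU\setminus\bV$, so two points of $\bU$ lie over $\bV$. By (ii) they are not critical, so they lie over distinct critical values. At each of these values, \eqref{eq:Two} gives
\[
u_v<\gamma\big(\tfrac12+\gamma-\tfrac32\epsilon\big)\le\tfrac{11}2-8\gamma.
\]
The sum of $u$ over $\bU$ is then less than $11-13\gamma<3$, contradicting (v).

\smallskip
\noindent\textbf{Case 2: $\abs\bV=4$, and no other point is heavy.}
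Here $d\ge3$. If $F(\bV)\subseteq\bV$, then $\bP_0=\bV$ and $u=\frac12$ on $\bV$. By (ii) and (iii), $\Gamma$ has type $(2,2,2,2)$.

Otherwise $\bU=\bV\cup\{z\}$, where $z=F(v)$ for some $v\in\bV$, and $u_z\ge\gamma$. Considering three points of $\bU$ as in Case 1, we get $\epsilon\ge2-2\gamma-u_z=2\gamma^2-u_z$. If a second point of $\bV$ lay over $z$, then \eqref{eq:Two} would give $2\gamma^2-u_z>2\gamma\epsilon\ge\epsilon$. So $v$ is the only point of $\bV$ whose image is outside $\bV$.

Consequently, either $v$ is the only preimage of $z$ in $\bP_0$, or $\bP_0\setminus\bV$ is a single cycle containing $z$. Put $\lambda=2\gamma/3$. Unless $F(z)=z$, inequality \eqref{eq:Free} gives $w_z\le\lambda(w_v+\lambda w_z)$. Since $\lambda/(1-\lambda^2)=0.496\ldots$, this contradicts (iv).

Suppose then that $F(z)=z$. Write $\bV=\{v,v_1,v_2,v_3\}$, where $v_3$ has the largest weight among the $v_i$. By \eqref{eq:Free}, $w_z\le w_v$. Also $u_z-u_v<\gamma^2<1-u_{v_3}$. Thus $0\le w_v-w_z\le w_{v_3}$.

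Work over $\fl_z$, where the source points $v$ and $z$ have $\psi_v=\psi_z=1$. In each tree, project $v_1,v_2,v_3$ to the path $[v,z]$, and let $\xi$ be the middle projection. Put
\[
s=\sum_i\dist([v_i,v],\xi),\qquad t=\sum_i\dist([v_i,z],\xi).
\]
These are the distances from $\xi$ to the outer projections on the sides of $v$ and $z$, respectively, so $s+t\le2$. By \eqref{eq:Heights}, $h_\xi(v)=-h_\xi(z)=(s-t)/6$ and $\sum h_\xi(v_i)=(s+t)/2$, with each $h_\xi(v_i)\ge0$. Moreover $s\le\dist(\xi_v,\xi)=1+2h_\xi(v)$, that is, $2s+t\le3$. Therefore
\[
\frac{\theta u_z}2\le h_\xi(w)\le w_{v_3}\max\Big\{\frac{s+t}2,\frac{2s+t}3\Big\}\le w_{v_3}.
\]
This gives $u_z<2\gamma(1-u_{v_3})$. Since $u_{v_3}>\gamma^2$, we get $u_z+u_{v_3}<3\gamma^2$. The sum of $u$ over $\bU$ is less than $3\gamma+3\gamma^2=3$, contradicting (v).

\smallskip
In the last two cases we write $\bN=\bP_0\setminus\bV$.

\smallskip
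\noindent\textbf{Case 3: $\abs\bV=3$.}
By (iii), two of the three local monodromies are involutions. Their product generates a normal subgroup of the transitive monodromy group. So all points over the third critical value $v$ have the same local degree. If this degree were $3$, we would have $u_v+u_{F(v)}<\frac23\gamma+\frac43\gamma^2<1$. Then $F(v)=v$ by \eqref{eq:Pair}, and $v$ would be critical, contrary to (ii).

Hence all three monodromies are involutions, and by symmetry every point over $\bV$ has local degree $2$. It follows that $d=4$ and $F(\bV)\subseteq\bN$. By \eqref{eq:Free}, $w(\bN)\le\gamma/2$, so the sum of $u$ over $\bV$ is at most $1+\gamma$.

Suppose $F$ is not constant on $\bV$. Label $\bV$ so that $F(v_3)\notin\{F(v_1),F(v_2)\}$ and $u_{v_1}\le u_{v_2}$. By \eqref{eq:One},
\[
u_{F(v_1)}+u_{F(v_3)}<\gamma(u_{v_1}+u_{v_2}+2u_{v_3})<\gamma(1+2\gamma)=2-\gamma.
\]
This contradicts $w(\bN)\le\gamma/2$.

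So $F(\bV)=\{z\}$, and $u_z<\frac23\gamma(1+\gamma)=\frac23$. If $F(z)\in\bV$, then $\abs{\bP_0}=4$, and $z$ is both heavy and critical, contrary to (ii). If $F(z)\in\bN\setminus z$, then \eqref{eq:Free} gives $w(\bN\setminus z)\le\frac\gamma2w(\bN)$. Hence $w_{F(z)}\le\frac\gamma{2-\gamma}w_z\le\frac12w_z$, contrary to (iv). Therefore $F(z)=z$, and $\Gamma$ has type $(2,2,2,2)$.

\smallskip
\noindent\textbf{Case 4: $\bV=\{v_1,v_2\}$.}
Both critical points are fully ramified. So $d=2$ by (iii), and $F(\bV)\subseteq\bN$ by (ii). For $z\in\bP\setminus\bV$ with preimages $a$ and $a'$, put $\Delta_z=\abs{w_a-w_{a'}}$. Let $E$ be the expected value of $\abs{\sum_z\pm\Delta_z}$, with independent uniform signs. We claim that
\begin{equation}\label{eq:Signs}
E\le1-\theta<\mu^2/2.
\end{equation}
The second inequality is equivalent to $(1-\mu)(1-\mu-\mu^2)>0$. For the first, we improve \eqref{eq:Fiber} at $q=v_1$. Over the point of $\ff_{v_1}$ where $v_1$ meets $v_2$, the source tree is a path with two edges of length one. The critical points are at the middle vertex, and every other fiber has one point at each end. The fully marked Hurwitz space is connected when $d=2$, so all ways of distributing the points between the ends occur equally often. The measure $\rho$ gives mass $\frac12$ to each end. Moving all of the mass to the heavier end lowers $h_\rho(w)$ by $E/2$ in total. The same holds for $v_2$. Summing over all $q$ gives $\theta\le1-E$.

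Note that $E\ge\Delta_z$ for each $z$. Also $2E$ is at least the sum of any three of the $\Delta_z$, as one sees by multiplying $\sum\pm\Delta_z$ by the majority of the three signs and taking expectations.

Call two distinct points of $\bP_0$ \emph{siblings} if they have the same image. Put $\omega=(1-\mu)/2>\mu^2/2$. By \eqref{eq:Signs}, every non-critical point of weight at least $\omega$ has a sibling. We now define a set $\bX$ of such points.
\begin{itemize}
\item If $F(v_1)\ne F(v_2)$, let $\bX=\bV$. By \eqref{eq:One}, $w_{v_i}\ge\omega$, so each $v_i$ has a sibling in $\bN$.
\item If $F(v_1)=F(v_2)=z$, let $\bX=\{z\}$. Here $F(z)\ne z$ because $d=2$, and $F(z)\notin\bV$ because $\abs{\bP_0}\ge4$. We have $w(\bN)\ge\frac12$ by \eqref{eq:Pair}, and $w(\bN\setminus z)\le\mu w(\bN)$ by \eqref{eq:Free}. So $w_z\ge\omega$, and $z$ has a sibling in $\bN\setminus z$.
\end{itemize}
In both situations $\bN\setminus\bX\subseteq F(\bN\setminus\bX)$, so $F$ permutes $\bN\setminus\bX$. In particular no point of $\bP$ is critical. For $q\notin\bV$, the measure $\rho$ used in \eqref{eq:Fiber} then satisfies the condition for equality in Lemma \ref{lem:Degenerate}. Thus \eqref{eq:Free} is an equality.

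For $p\in\bX$, let $p'$ be its sibling, and let $\bX'$ be the set of these siblings. Let $\ell_p\ge1$ be minimal with $F^{\ell_p}(p)\in\bX'$. For $1\le j\le\ell_p$, the point $F^j(p)$ has weight $\mu^j(w_p+w_{p'})$, and it has no sibling if $j<\ell_p$.

If some $\ell_p\ge3$, the fibers containing $p$, $F(p)$ and $F^2(p)$ give
\[
2E\ge\abs{w_p-w_{p'}}+(\mu+\mu^2)(w_p+w_{p'})\ge2(\mu+\mu^2)\omega=\mu(1-\mu^2)>\mu^2,
\]
contradicting \eqref{eq:Signs}. Suppose that the largest $\ell_p$ is $2$, and let $\omega'$ be the least weight of a point of $\bX'$. The first return map of a permutation is a bijection, so every point of $\bX'$ has the form $F^{\ell_p}(p)$. Hence $\omega'\ge\mu^2(\omega+\omega')$, and
\[
E\ge\mu(\omega+\omega')\ge\frac{\mu\omega}{1-\mu^2}=\frac\mu{2(1+\mu)}>\frac{\mu^2}2.
\]
This again contradicts \eqref{eq:Signs}. So every $\ell_p$ is $1$. Then $\bP_0=\bV\cup\bX\cup\bX'$ has four points, and $\Gamma$ has type $(2,2,2,2)$.
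\end{proof}

\subsection{An example with equality}
Let $d=2$ and $\bP=\{v,v',a,b,y\}$, with critical values $v,v'$ and with
\[
v\mapsto a\mapsto b\mapsto a,\qquad v'\mapsto y\mapsto y.
\]
Identifying the source and target of such a cover by an orientation-preserving homeomorphism that respects the markings gives a branched covering $\phi$ with post-critical set $\bP$. A general $\bP$-marked sphere has an involution exchanging $v$ with $b$ and $v'$ with $y$. The quotient by it is a point of $\H_\phi$, so $\H_\phi$ is dominant.

The coefficient of $\delta_I$ in $T\delta_J$ is the average total length of the edges inducing the splitting $J$, in the source trees over a target edge $I$ of length one. If $I$ separates $v$ from $v'$, there is a single edge, and it induces $F^{-1}(I)$. If $I\subseteq\{a,b,y\}$, there are two edges of length one. Each cuts off one preimage of every point of $I$, and all choices are equally likely. Using $\delta_{\{a,b,y\}}=\delta_{\{v,v'\}}$, we find
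\[
T\delta_{\{a,y\}}=\tfrac12\delta_{\{b,y\}},\qquad T\delta_{\{b,y\}}=T\delta_{\{v,v'\}}=\tfrac12\big(\delta_{\{a,y\}}+\delta_{\{v,v'\}}\big).
\]
So $\delta_{\{a,y\}}+\delta_{\{v,v'\}}+\gamma\,\delta_{\{b,y\}}$ is an eigenvector of $T$ with eigenvalue $1/(2\gamma)$. By Theorem \ref{thm:Stable} and the inequality just proved, $\Theta_0=(\sqrt5-1)\Theta_1$. This completes the proof of part (1).

\subsection{The remaining ratios}\label{sec:Rest}
The iterates of $\Gamma$ may be disconnected, so we cannot assume that the $\Theta_k$ are log-concave. We prove instead an estimate that holds on every surface in every iterate.

Let $Y$ be a smooth irreducible projective surface with a rational map to $\Gamma^m$. Over its function field we have a chain of covers $C_m\to\cdots\to C_0$, with each $C_j$ marked by $\bP$. Let $\bW_j\subset C_j$ be the preimage of $\bP\subset C_0$; it contains the copy of $\bP$ in $C_j$. After replacing $Y$ by a generically finite cover, we have morphisms $Y\to\Mbar_{0,\bW_j}$. This replacement multiplies all intersection numbers by the same constant. For a weight $w$ on $\bP\subset C_j$, write $G_{j,w}$ for the resulting class on $Y$, and put
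\[
\Phi_j=\max_w\,(G_{j,w})^2.
\]

Let $i<j$, and let $r^{(j-i)}$ be the vector of ramification numbers of $C_j\to C_i$. Its support is $\bV_{j-i}$. The vector
\begin{equation}\label{eq:Push}
w'=d^{-(j-i)}\big(F^{j-i}_*w+\tfrac12r^{(j-i)}\big)
\end{equation}
is a weight, because $q$ has $d^{j-i}-r_q^{(j-i)}$ preimages, each of weight at most $\frac12$. Applying Lemma \ref{lem:Pullback} to the medians of $w'$ gives $G_{j,w}\le G_{i,w'}$. In particular $\Phi_j$ is non-increasing in $j$.

\begin{prop}\label{prop:Surface}
There are absolute constants $m\ge1$ and $\varepsilon>0$ such that $\Phi_m\le(1-\varepsilon)\Phi_0$ for all $\Gamma$ and $Y$.
\end{prop}

\begin{proof}
We may assume $\Phi_0>0$, and we rescale the intersection form so that $\Phi_0=1$. Let $A$ be a class $G_{0,w}$ with $A^2=1$. For a divisor class $M$, write $\deg M=M\cdot A$. By the Hodge index theorem, $M^2\le(\deg M)^2$.

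By concavity, $((1-t)A+tG_{0,w})^2\le1$ for every weight $w$ and every $t\in[0,1]$. Differentiating at $t=0$ gives $\deg G_{0,w}\le1$, and hence $\deg G_{j,w}\le1$ for all $j$. If a probability vector $w$ on $\bP$ is not a weight, then some $w_p>\frac12$, and $h_{\xi_p}(w)\le0$. So for every probability vector $w$ there is a base measure $\xi$ for $C_0$ with $\deg h_\xi(w)\le1$. By the minimax theorem, a single $\xi$ works for all $w$. Let $\rho_j$ be its normalized pullback to $C_j$. Lemma \ref{lem:Pullback} gives
\begin{equation}\label{eq:Small}
\deg h_{\rho_j}(a)\le1,\qquad\deg\hat h_{\rho_j}(a)\le d^{-j}\qquad(a\in\bW_j).
\end{equation}

We first treat weights with small support, and then weights supported on a large set of critical values.

\begin{lem}\label{lem:Few}
For every $n$ there are $j_0$ and $\varepsilon_0>0$, depending only on $n$, such that $(G_{j,\nu})^2\le1-\varepsilon_0$ whenever $j\ge j_0$ and the weight $\nu$ is supported on at most $n$ points.
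\end{lem}
\begin{proof}[Proof of Lemma \ref{lem:Few}]
Otherwise there is a sequence of examples $(\Gamma,Y,j,\nu)$ along which $j\to\infty$ and $G:=G_{j,\nu}$ satisfies $G^2\to1$. Then also $\deg G\to1$. After passing to a subsequence and relabeling, all the $\nu$ are supported on one set $\bU$ with $\abs\bU\ge4$, and they converge to a weight $\nu_\infty$. The curve $C_j$ gives a morphism from each surface to the fixed variety $\Mbar_{0,\bU}$.

Each boundary divisor of $\Mbar_{0,\bU}$ satisfies $0\le\delta_J\le H_Q$ on $Y$ for some $Q$, and $\deg H_Q\le4$ by Lemma \ref{lem:GIT}(c). So every fixed class on $\Mbar_{0,\bU}$ has bounded degree along the sequence. For nef classes we have $0\le2M\cdot M'\le(\deg M+\deg M')^2$. Since nef classes span, the product of any two fixed classes is bounded as well. As $\deg G\to1$, the class $G_{\nu_\infty}$ is non-zero. By Lemma \ref{lem:GIT}(b), all entries of $\nu_\infty$ are less than $\frac12$.

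Call $J\subset\bU$ \emph{balanced} if $\nu_\infty(J)=\frac12$. For such $J$, Lemma \ref{lem:GIT}(b) gives $G\cdot\delta_J\to0$. The classes $G-(\deg G)A$ and $\delta_J-(\deg\delta_J)A$ lie in the negative definite space $A^\perp$. The square of the first tends to zero and the square of the second is bounded, so their product $G\cdot\delta_J-\deg G\deg\delta_J$ tends to zero. Hence $\deg\delta_J\to0$.

There is a constant $\tau_0>0$ such that, far enough along the sequence, every edge either has $\tau\ge\tau_0$ for the weight $\nu$ or induces a balanced splitting of $\bU$. Therefore, with $x$ the $\rho_j$-mass,
\[
B_{\rho_j}\le\frac1{\tau_0}\int\tau x+\sum_{J\text{ balanced}}\delta_J.
\]
By \eqref{eq:Gain} and \eqref{eq:Small}, $\deg\int\tau x\le2-2\deg G\to0$. So $\deg B_{\rho_j}\to0$. But $B_{\rho_j}=2h_{\rho_j}(\nu)-2\hat h_{\rho_j}(\nu)$ has degree at least $2\deg G-2d^{-j}$, which tends to $2$. This is a contradiction.
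\end{proof}

\begin{lem}\label{lem:Many}
For every $s$ there is $j_1$, depending only on $s$, with the following property. If $\abs{\bV_s}\ge1000$ and $j\ge j_1$, then $(G_{j,\nu})^2\le0.991$ for every weight $\nu$ supported on $\bV_s$.
\end{lem}
\begin{proof}[Proof of Lemma \ref{lem:Many}]
Put $i=j-200s$ and $\bU=\bV_{201s}$, regarded as a subset of $C_i$. Since $\bV_{\ell+1}\setminus\bV_\ell\subseteq F(\bV_\ell\setminus\bV_{\ell-1})$, where $\bV_0=\emptyset$, the sequence $\abs{\bV_\ell}$ is concave. Hence $\abs\bU\le1.005\,\abs{\bV_{200s}}$. Also $\abs\bU\le402sd$, so we can choose $j_1$ depending only on $s$ such that $d^i\ge100\abs\bU$.

Let $w$ be the weight on $C_i$ obtained from $\nu$ by \eqref{eq:Push}. It is supported on $\bU$, and $G_{j,\nu}\le G_{i,w}$. If $\deg G_{i,w}\le0.995$, we are done by the Hodge index theorem. Assume otherwise. We work in the trees of $\bW_i$, with weight $w$ and base measure $\rho=\rho_i$. By \eqref{eq:Gain} and \eqref{eq:Small},
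\begin{equation}\label{eq:LittleGain}
\deg\int\tau x\le0.01.
\end{equation}

For $q\in\bU$ put
\[
\beta_q=1-\tfrac{15}4w_q,\qquad R_q=8\psi_q^\bU-\sum_{p\in\bU\setminus q}\delta^\bU_{\{p,q\}}.
\]
By \eqref{eq:Quadrics} and \eqref{eq:Psi}, we have $R_q=6\psi_q^\bU+M$, where $M$ is nef and $M\cdot\psi_q^\bU=2(\psi_q^\bU)^2$. So $R_q$ is nef, and
\begin{equation}\label{eq:Sixty}
60\,(\psi_q^\bU)^2\le R_q^2\le(\deg R_q)^2.
\end{equation}
We look for a critical value $q$ of $C_j\to C_i$ for which $\deg R_q$ is small.

Let $\bU'=\{q\in\bU:\beta_q>0\}$ and $n=\abs{\bU'}$. On each edge put $\kappa=\abs{I\cap\bU'}$ and $\zeta=\sum_{q\in\bU'}\eta_q=\kappa-nx$. Applying \eqref{eq:Gain} to $\xi_q$ and to $\rho$ gives $\int\tau\eta_q=(1-2w_q)\psi_q^{\bW_i}-2h_\rho(w)$. Combining this with \eqref{eq:Gram} and \eqref{eq:Small}, we obtain
\begin{equation}\label{eq:Lower}
\deg\int(15\tau\zeta-7\zeta^2)\ge\sum_{q\in\bU'}8\beta_q\deg\psi_q^{\bW_i}-30n-14n^2d^{-i}.
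\end{equation}

Now we bound the integrand from above. The function $g(y)=\max\{15\tau y-7y^2,0\}$ is $15\tau$-Lipschitz, so
\[
15\tau\zeta-7\zeta^2\le g(\kappa)+15n\,\tau x.
\]
We have $g(\kappa)=0$ if $\kappa=0$ or $\kappa\ge3$. We also have $g(\kappa)=0$ if $I$ meets $\bU\setminus\bU'$, since then $\tau\le\frac7{15}$. Two possibilities remain, with $p,q\in\bU'$. If $I\cap\bU=\{q\}$, then $g(\kappa)=8\beta_q$. If $I\cap\bU=\{p,q\}$, then $g(\kappa)=\max\{2-60w_p-60w_q,0\}\le\beta_p+\beta_q$. By \eqref{eq:Forget},
\[
\int g(\kappa)\le\sum_{q\in\bU'}\beta_q\big(8\psi_q^{\bW_i}-R_q\big).
\]
Comparing with \eqref{eq:Lower}, and using \eqref{eq:LittleGain} and $d^i\ge100n$, we get
\[
\sum_{q\in\bU'}\beta_q\deg R_q\le(30+0.14+0.15)\,n\le30.29\cdot1.005\,\abs{\bV_{200s}}.
\]
All terms on the left are non-negative. The sum of $\beta_q$ over $\bU'\cap\bV_{200s}$ is at least $\abs{\bV_{200s}}-\frac{15}4\ge0.996\,\abs{\bV_{200s}}$. So some $q\in\bV_{200s}$ has $\deg R_q\le30.6$.

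Choose a critical point $a$ of $C_j\to C_i$ over $q$, and let $\widetilde\bU\subset C_j$ be the preimage of $\bU$. The set $\widetilde\bU$ contains the support of $\nu$, and the cover $(C_j,\widetilde\bU)\to(C_i,\bU)$ is fully marked. Applying \eqref{eq:Gain} to $\xi_a$ in the trees of $\widetilde\bU$, and then \eqref{eq:Ionel}, gives $G_{j,\nu}\le\frac12\psi_a^{\widetilde\bU}\le\frac14\psi_q^\bU$. By \eqref{eq:Sixty},
\[
(G_{j,\nu})^2\le\frac{30.6^2}{16\cdot60}<0.98.\qedhere
\]
\end{proof}

We now complete the proof of Proposition \ref{prop:Surface}. Take $j_0$ and $\varepsilon_0\le0.009$ from Lemma \ref{lem:Few} with $n=1002$, and put $\varepsilon=\varepsilon_0/4$. Choose $s$ so large that $\sigma:=48\cdot2^{-s}/\varepsilon$ satisfies $5\sigma+\sigma^2\le\varepsilon$. Take $j_1$ from Lemma \ref{lem:Many}, and set $j=\max\{j_0,j_1\}$ and $m=j+s$. All of these constants are absolute.

Let $w$ be any weight on $\bP\subset C_m$. Its image in $C_j$ under \eqref{eq:Push} has the form $w'=(1-d^{-s})\nu_0+d^{-s}F^s_*w$, where $\nu_0=r^{(s)}/(2d^s-2)$ is a weight supported on $\bV_s$. Let $\nu_1$ be uniform on three points of $\bP$, chosen in $\bV_s$ if $\abs{\bV_s}\ge3$. Put $\nu=(1-\varepsilon)\nu_0+\varepsilon\nu_1$. One of the two lemmas applies, so
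\[
(G_{j,\nu})^2\le1-4\varepsilon.
\]
Let $\xi$ now consist of the medians of $\nu$. Since $h_\xi(\nu_0)$ and $h_\xi(\nu_1)$ are effective, we have $0\le h_\xi(\nu_0)\le G_{j,\nu}/(1-\varepsilon)$.

It remains to bound $h_\xi(q)$ for arbitrary $q\in\bP$. The entries of $\nu$ are at most $\frac12-\frac\varepsilon6$. So for any edge, two independent $\nu$-random points $p_1,p_2$ are distinct and outside $I$ with probability at least $\varepsilon/12$. For $p\ne q$ this gives
\[
h_\xi(p)+h_\xi(q)=\int\mathbf 1_{p,q\in I}\le\frac{12}\varepsilon\sum\nu_{p_1}\nu_{p_2}H_{\{p,q,p_1,p_2\}},
\]
where the sum is over pairs for which the four points are distinct. Add two such inequalities, for $p$ and $p'$, and use $h_\xi(p)+h_\xi(p')\ge0$. By Lemma \ref{lem:GIT}(c), $h_\xi(q)$ is at most $48/\varepsilon$ times a convex combination of classes of the form $G_{j,\bullet}$. By concavity, $d^{-s}h_\xi(F^s_*w)\le\sigma G_{j,w''}$ for some weight $w''$. Therefore
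\[
G_{m,w}\le G_{j,w'}\le h_\xi(w')\le\frac{G_{j,\nu}}{1-\varepsilon}+\sigma G_{j,w''}.
\]
The classes at both ends are nef, and $G_{j,\nu}\cdot G_{j,w''}\le2$ by the Hodge index theorem. Hence
\[
(G_{m,w})^2\le\frac{1-4\varepsilon}{(1-\varepsilon)^2}+5\sigma+\sigma^2\le1-\varepsilon.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}(2)]
Here $N\ge2$. By Lemma \ref{lem:GIT} there is a constant $K$, depending on $\bP$ and $L$, with two properties. First, $KL-G_w$ is ample for every weight $w$. Second, for the uniform weight, $KG_w-L$ is a non-negative combination of boundary divisors. So on any surface $Y$ with a rational map to $\Gamma^\ell$, prepared as above, repeated use of Proposition \ref{prop:Surface} gives
\[
(\pi_2^*L)^2\le K^2\Phi_\ell\le K^2(1-\varepsilon)^{\lfloor\ell/m\rfloor}\Phi_0\le K^4(1-\varepsilon)^{\lfloor\ell/m\rfloor}(\pi_1^*L)^2.
\]

Let $J$ be a component of $\Gamma^\ell$. Apply this inequality to the components of the surface cut out on $J$ by the pullbacks under $\pi_1$ of $N-2$ general members of $\abs L$. We get $\alpha_{J,2}\le K^4(1-\varepsilon)^{\lfloor\ell/m\rfloor}\alpha_{J,0}$. For $k\ge1$, log-concavity yields
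\[
\frac{\alpha_{J,k+1}}{\alpha_{J,k}}\le\frac{\alpha_{J,2}}{\alpha_{J,1}}\le\Big(\frac{\alpha_{J,2}}{\alpha_{J,0}}\Big)^{1/2}\le K^2(1-\varepsilon)^{\lfloor\ell/m\rfloor/2}.
\]
Multiply by $\alpha_{J,k}$, sum over $J$, take $\ell$th roots, and let $\ell\to\infty$. The constant $K$ disappears, and (2) holds with $c=(1-\varepsilon)^{-1/(2m)}$.
\end{proof}

\section{An application to enumerative algebraic geometry}\label{sec:Enumerative}

\begin{prop}\label{prop:Enumerative}
Let $\Gamma$ be a connected dominant Hurwitz self-correspondence with $d\ge2$, not of type $(2,2,2,2)$. Then
\[
\deg\pi_1\ge(\sqrt5-1)^{\abs\bP-3}\deg\pi_2.
\]
Moreover, $\Theta_k\ge(\sqrt5-1)\,\Theta_{k+1}$ holds for $k=\abs\bP-4$. If every iterate of $\Gamma$ is connected, it holds for all $k$.
\end{prop}
\begin{proof}
Put $\lambda=\deg\pi_2/\deg\pi_1$. A component $J$ of $\Gamma^\ell$ has $\ell+1$ maps to $\M_{0,\bP}$, one for each curve in the chain. Any two consecutive ones are the composites of $\pi_1$ and $\pi_2$ with a dominant map $J\to\Gamma$. Hence $\alpha_{J,N}=\lambda^\ell\alpha_{J,0}$. By log-concavity,
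\[
\alpha_{J,1}\ge\lambda^{\ell/N}\alpha_{J,0},\qquad\alpha_{J,N}\le\lambda^{\ell/N}\alpha_{J,N-1}.
\]
Summing over $J$ and passing to the limit, we find from Theorem \ref{thm:Main}(1) that
\[
\frac{\Theta_N}{\Theta_{N-1}}\le\lambda^{1/N}\le\frac{\Theta_1}{\Theta_0}\le\frac1{\sqrt5-1}.
\]
This proves the first two assertions. If every iterate is connected, the sequence $\Theta_k$ is itself log-concave, so every ratio $\Theta_k/\Theta_{k+1}$ is at least $\Theta_0/\Theta_1$.
\end{proof}

\end{document}
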